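# Infinite $B_2[g]$ sequences beyond the probabilistic exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pliego constructed, for each $g\ge2$, a $B_2[g]$ sequence with counting function $\gg x^{1/2-1/(4g+2)}$ such that every large $s$ is a sum of three of its elements, one of size at most $s^{1/g+o(1)}$. We improve both exponents for every $g\geq 2$. For large $g$ we replace both $1/(4g+2)$ and $1/g$ by $g^{-(\log\log g)/17}$, which decays faster than every power of $g$.

## 1. Introduction

A set $A\subset\mathbb N$ is a $B_2[g]$ sequence if every integer has at most $g$ representations $a+a'$ with $a\le a'$ in $A$. Sidon sets are the case $g=1$. Write $A(x)=|A\cap[1,x]|$. We call $A$ a *basis of order $2+\varepsilon$* if every large integer $s$ can be written as
$$s=a_1+a_2+a_3,\qquad a_i\in A,\quad a_3\le s^{\varepsilon}.$$
The Erdős–Turán conjecture [6] says that no $B_2[g]$ sequence is an asymptotic basis of order 2.

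**Previous results.** Erdős and Rényi [5] constructed $B_2[g]$ sequences with $A(x)\ge x^{g/(2g+2)-o(1)}$. Cilleruelo [1] raised the exponent to $g/(2g+1)-o(1)$. Pliego [10] obtained, for every $g\ge2$, a $B_2[g]$ sequence with
$$A(x)\gg x^{g/(2g+1)}=x^{\frac12-\frac1{4g+2}}$$
in which every large $s$ is a sum of three elements with $a_3\ll s^{1/g}(\log s)^{2+1/g}$.

Ruzsa's Sidon sequence [13], with $A(x)=x^{\sqrt2-1+o(1)}$, has faster growth when $g=2$. Pilatte [9] constructed a Sidon basis of order 3, and Niu [8] obtained Sidon bases of order $2+\varepsilon$ for $\varepsilon>0.9473$. To my knowledge these are the best previous bounds.

**New results.**

**Theorem 1.** *Let $D\ge6$ be even, let $r\ge3$ be an integer, and let $g\ge 2^{6r+15+8D^4}$. There is a $B_2[g]$ sequence $A$ that is a basis of order $2+2D^{-r}$ and satisfies $A(x)\gg x^{1/2-D^{-r}}$.*

*In particular, for every sufficiently large $g$ there is a $B_2[g]$ basis of order $2+\varepsilon$ with $A(x)\gg x^{1/2-\varepsilon}$, where*
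$$\varepsilon=g^{-(\log\log g)/17}.$$

Thus $g=(1/\varepsilon)^{O(1/\log\log(1/\varepsilon))}$ suffices, where previously $g$ of order $1/\varepsilon$ was needed for either conclusion. The threshold for $g$ in Theorem 1 is very large. A second construction covers all $g\ge2$.

**Theorem 2.** *For $g\ge2$ put*
$$c_g=\frac12-\frac{3}{16g+8},\qquad \varepsilon_g=\frac{3g+3}{4g+2}\cdot\frac1g .$$
*There is a $B_2[g]$ sequence $A$ that is a basis of order $2+\varepsilon_g$ and satisfies $A(x)\gg x^{c_g}$.*

For every $g\ge2$ we have $c_g>\max\{g/(2g+1),\sqrt2-1\}$ and $\varepsilon_g<1/g$.

| $g$ | previous growth exponent | $c_g$ | previous exponent for $a_3$ | $\varepsilon_g$ |
|---|---|---|---|---|
| 2 | 0.4142… | 0.425 | 1/2 | 9/20 |
| 3 | 0.4285… | 0.4464… | 1/3 | 2/7 |
| 4 | 0.4444… | 0.4583… | 1/4 | 5/24 |

We do not settle Pliego's question of whether a fixed $g$ works for every $\varepsilon>0$.

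**Methods and credit.** Theorem 1 uses products of parabolas over finite fields whose degrees form, roughly, a geometric progression with ratio $D$. Using $O(r)$ parabolas costs a factor $2^{O(r)}$ in multiplicity and loses only $D^{-r}$ in the exponent. The main task is to make the products used at different scales compatible. Parabolas as Sidon sets go back to [6], and Ruzsa [11] used parabolas with different leading coefficients. We also use interleaved parity checks, the standard device for correcting a burst of erasures.

Theorem 2 starts from the logarithms of primes used by Ruzsa [13] and Cilleruelo [2], and applies a random triangular linear map to their digits. Random top digits appear in [8, 9]. The deletion method and auxiliary modular Sidon bases are used in [1, 3, 10].

**Conventions.** Intervals are intervals of integers. Implied constants may depend on all fixed parameters. For finite sets $X,Y$ in an abelian group put
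$$\mu(X,Y)=\max_s|\{(x,y)\in X\times Y:x+y=s\}|.$$
We often use the following facts together with the Borel–Cantelli lemma. If independent events have total probability $\lambda$, then the expected number of $j$-element sets of them that occur is at most $\lambda^j$, and the probability that none occurs is at most $e^{-\lambda}$.

For a prime $p$ and $q=2p$, we *encode* a finitely supported vector $v$ over $\mathbb F_p$ as the integer $\sum_{i\geq 0} v_iq^i$, with $0\le v_i<p$. Adding two encodings produces no carries, so the integer sum determines the vector sum.

## 2. Gluing finite sets

**Lemma 3.** *Fix an integer $q\ge2$, a number $0<\eta<1/2048$, and a nonempty set $U$ of residues modulo some $m_0\geq 1$. Put $\gamma=\eta^5$. Let $N_k$ be positive integers with $N_{k+1}\ge2N_k$, and let $M_k$ be nondecreasing powers of $q$ with $N_k^\eta\le M_k\le N_k$. Suppose that*
$$X_k\subset M_k\mathbb Z\cap[0,N_k],\qquad \mu(X_k,X_l)\le G\quad\text{for all }k,l.$$
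*For $1\le i\le2\lceil N_k^{4\gamma}\rceil$, choose shifts $t_{k,i}$ independently and uniformly from the integers in $[N_k,10N_{k+1}]$ with residue in $U$. Almost surely there is $k_0$ such that*
$$\bigcup_{k\ge k_0}\bigcup_i\,(X_k+t_{k,i})$$
*is a $B_2[G]$ sequence.*

*Proof.* Call $(k,i)$ a label of level $k$. It suffices to show that, for suitable $k_0$, a sum of two elements determines the multiset of their two labels.

Suppose two sums with different multisets of labels are equal. The difference of their shifts is a nonzero linear form $F$ in the $t_{k,i}$. Let $l$ be the highest level of a label with nonzero coefficient. That coefficient is $\pm1$ or $\pm2$. All elements of $X_k$ with $k\ge l$ vanish modulo $M_l$. Hence
$$F\in\pm X_{k_1}\pm\dots\pm X_{k_j}\pmod{M_l},\qquad j\le3,\quad k_1,\dots,k_j<l. \tag{1}$$
For given $l$, there are $O(N_l^{16\gamma})$ events (1) to consider, since each is specified by at most four labels of level at most $l$ and their signs.

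Consider the four numbers $e_\nu=\lceil(\eta/4)^\nu\log_qM_l\rceil$, $0\le \nu\le3$. For large $l$, consecutive ones have ratio greater than $2/\eta$. Each range $\log_qM_k<e<2\log_qN_k$ therefore contains at most one of them.

So for some $e=e_\nu$, each of the sets $X_{k_1},\dots,X_{k_j}$ either vanishes modulo $q^e$ or lies in $[0,q^{e/2}]$. Then (1) confines $F$ to $O(q^{e/2})$ residues modulo $q^e$. Condition on all shifts except one of level $l$ occurring in $F$. This shows that (1) has probability
$$O(q^{-e/2})=O\big(N_l^{-\eta^4/128}\big).$$
Since $16\gamma<\eta^4/128$, almost surely only finitely many events (1) occur. ∎

## 3. Compatible products of parabolas

Fix $D,r$ as in Theorem 1, and put
$$R=5r+14,\qquad G=2^{6r+14+8D^4}.$$
Let $p$ be an odd prime, sufficiently large in terms of $D$ and $r$.

Call a homogeneous quadratic polynomial map $K^d\to K^d$ *nondegenerate* if its only zero over the algebraic closure $\overline K$ is the origin.

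**Lemma 4.** *Let $Q,Q':K^d\to K^d$ be homogeneous quadratic maps, with $Q'$ nondegenerate. For all but at most $d2^{d-1}$ values $\lambda\in K$, the following holds: for every affine map $L$, the map $\lambda Q+Q'+L$ has at most $2^d$ zeros.*

*Proof.* The resultant of $d$ quadratic forms in $d$ variables is a polynomial of degree $d2^{d-1}$ in their coefficients. It vanishes exactly when the forms have a nontrivial common zero over $\overline K$ [4, Ch. 3]. The resultant of $\lambda Q+Q'$ is nonzero at $\lambda=0$, so it has at most $d2^{d-1}$ roots. For any other $\lambda$, the system has no solutions at infinity. It therefore has finitely many solutions, and at most $2^d$ by Bézout's theorem. ∎

### The construction

Let $V=\bigoplus_{i\ge0}\mathbb F_p$, and let $V_I$ be the subspace of vectors supported on $I$.

Consider the tower of fields $K_j=\mathbb F_{p^{D^j}}$, and fix a basis of each $K_{j+1}$ over $K_j$. These bases identify any $D^j$ consecutive coordinates starting at a multiple of $D^j$ with $K_j$. Call $I=[a,b)$ *$j$-aligned* if $D^j$ divides $a$ and $b$. Then $V_I$ is a $K_j$-vector space, compatibly with its $K_i$-structure for $i<j$.

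For a nonempty interval $I$, take the largest $j$ for which $I$ is $j$-aligned. Fix a $K_j$-linear identification of $V_I$ with the field $\mathbb F_{p^{|I|}}$, and let $Q_I:V_I\to V_I$ be squaring in this field.

Whenever $I$ is $i$-aligned, $Q_I$ is a nondegenerate quadratic map over $K_i$. Indeed, over $\overline{K_i}$ it becomes squaring in a product of copies of $\overline{K_i}$.

For an integer $n\geq 3$, define $h(n)$ and $b_j(n)$ by
$$\tfrac52D^{h(n)}\le n<\tfrac52D^{h(n)+1},\qquad b_j(n)=D^j\Big\lfloor \frac n{D^j}-\frac32\Big\rfloor .$$
Then
$$\tfrac32D^j\le n-b_j(n)<\tfrac52D^j,\qquad b_{j-1}(n)-b_j(n)>D^j. \tag{2}$$

Call $n$ a *level* if $h(n)\ge R$ and $D^{h(n)-R+3}$ divides $n$. Writing $h=h(n)$, the *cuts* of a level $n$ are
$$a(n):=D^{h-r}<D^{h-r+1}<\dots<D^h\le b_h(n)<b_{h-1}(n)<\dots<b_{h-R}(n)=:e(n).$$
Its *blocks* are the nonempty half-open intervals between consecutive cuts. There are at most $r+R+1=6r+15$ blocks.

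For $h-R<j\le h$ and $u\in V$, define the *check vector* $\Phi_{n,j}(u)$. It is supported on $[b_j(n),b_j(n)+D^j)$, where its coordinates are
$$\Phi_{n,j}(u)_i=\sum_{\substack{i'<b_j(n)\\ i'\equiv i\ (\mathrm{mod}\ D^j)}}u_{i'} .$$
The map $\Phi_{n,j}$ is $K_j$-linear. By (2), its image is supported in the block $[b_j(n),b_{j-1}(n))$. It depends only on coordinates to the left of that block.

Given $\lambda_n\in\mathbb F_p^\times$, put
$$\Psi_n(u)=\lambda_n\sum_{I\text{ block of }n}Q_I(u|_I)+\sum_{j=h-R+1}^{h}\Phi_{n,j}(u),$$
$$S_n=\{(u,\Psi_n(u)):u\in V_{[a(n),e(n))}\}.$$

**Proposition 5.** *The scalars $\lambda_n$ can be chosen so that $\mu(S_m,S_n)\le G$ for all levels $m,n$.*

*Proof.* We choose the $\lambda_n$ in increasing order of $n$. Fix levels $m\le n$ and $\sigma,\tau\in V$. We count the solutions of
$$u+w=\sigma,\qquad \Psi_n(u)+\Psi_m(w)=\tau, \tag{3}$$
with $u\in V_{[a(n),e(n))}$ and $w\in V_{[a(m),e(m))}$.

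Suppose $I$ is a block of both levels and $u$ is known to the left of $I$. Then $w$ is known there too, and so are the check vectors on $I$. Thus $\xi=u|_I$ satisfies an equation
$$\lambda_n\xi^2+\lambda_m(\sigma|_I-\xi)^2=\text{constant} \tag{4}$$
in a field. If $\lambda_n\ne-\lambda_m$, it has at most two solutions. In particular, $\mu(S_n,S_n)\le2^{6r+15}$.

Now let $m<n$. Write $h=h(n)$ and $h'=h(m)$, and define $k$ by
$$D^{k+2}\le2(n-m)<D^{k+3}.$$
We first check that
$$h-R\le k<h. \tag{5}$$
The upper bound follows from $2n<D^{h+2}$. Both levels are multiples of $D^{h'-R+3}$, so $k\ge h'-R+1$. This gives the lower bound if $h'\ge h-1$. If $h'\le h-2$, then $m<n/2$, so $k\ge h-2$.

**Step 1: using the checks.** At positions $i\ge m$, both $w$ and $\Psi_m(w)$ vanish. So (3) determines $u$ and $\Psi_n(u)$ at these positions. By (2),
$$b_{k+1}(n)>n-\tfrac52D^{k+1}\ge m.$$
By (5), the interval $[b_{k+1}(n),b_k(n))$ is a block of $n$. Subtracting the quadratic term on this block determines $\Phi_{n,k+1}(u)$. Hence $(\sigma,\tau)$ determines the sum of the coordinates of $u$ in each residue class modulo $D^{k+1}$.

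If $k>h'$, then $m<D^{k+1}$. These sums then determine $u$, and (3) has at most one solution.

Assume from now on that $k\le h'$. Then $n<m+\frac12D^{h'+3}<D^{h'+3}$, so
$$h\le h'+2. \tag{6}$$
Put $z=b_k(m)$. This is a cut of $m$, and $z+D^{k+1}>m$. The coordinates of $u$ from $z+D^{k+1}$ onwards are known. Each coordinate in $[z,z+D^{k+1})$ equals a known constant minus the sum of the coordinates below $z$ in its residue class. We conclude:

$(*)$ On the solutions of (3), $u$ is a $K_k$-affine function of $u|_{[0,z)}$, whose linear part does not depend on $\sigma,\tau$.

**Step 2: finding common blocks.** Call $j$ *stable* if $b_j(m)=b_j(n)$. An index $j\ge1$ is unstable only if $(m,n]$ contains an integer congruent to $D^j/2$ modulo $D^j$. Since $D$ is even, an integer has this property for at most one $j$. For $j\ge k+3$, any such integer is a multiple of $D^{k+3}/2$, and $(m,n]$ contains at most one such multiple. So at most one $j\ge k+3$ is unstable.

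Let $\mathcal J$ consist of $k$, $h'+1$, and the stable $j$ with $k+3\le j\le h'$. Consecutive members of $\mathcal J$ differ by at most 4. Put $z_j=b_j(m)$ for $j\le h'$, and $z_{h'+1}=D^{h'}$.

By (6), we have $a(m)\le a(n)\le D^{h'}$. Partition $[a(n),z)$ into the intervals
$$[D^j,D^{j+1})\quad(h-r\le j<h')$$
and the intervals
$$[z_{j'},z_j)\quad(j<j'\text{ consecutive in }\mathcal J),$$
ignoring any empty one. Every left endpoint is a cut of both levels.

Each of these intervals is a block of both levels, with at most three exceptions: the one with $j'=h'+1$, the one with $j=k$, and the one that skips an unstable index $\ge k+3$.

We determine $u$ on these intervals from left to right, starting from $u=0$ below $a(n)$. Provided $\lambda_n\ne-\lambda_m$, each common block gives at most two choices, by (4).

**Step 3: the exceptional intervals.** Let $J=[z_{j'},z_j)$ be exceptional. It is $j$-aligned, and $|J|\le m-z_{j'}<\frac52D^{j'}$. Hence
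$$d:=\dim_{K_j}V_J<\tfrac52D^4.$$
Suppose $u$ is known to the left of $J$, and put $\xi=u|_J$.

The interval $J$ is a union of $j$-aligned blocks of $m$. If $j\ne k$, then $j$ is stable, so $J$ is also a union of $j$-aligned blocks of $n$. If $j=k$, the blocks of $n$ meeting $J$ lie in $[D^{h'},b_{k+1}(n))$, so they are again $j$-aligned. The last of them may extend beyond $z$, but $(*)$ expresses $u$ on it as a $K_j$-affine function of $\xi$.

Every check vector of either level whose support meets $J$ has index greater than $j$. It therefore contributes a $K_j$-affine function of $\xi$.

Consequently, the second equation of (3), restricted to $J$, takes the form
$$\lambda_nQ(\xi)+\lambda_m\sum_{\substack{I\subset J\\ I\text{ block of }m}}Q_I(\xi|_I)+L(\xi)=0.$$
Here $L$ is $K_j$-affine, and $Q$ is a homogeneous quadratic map over $K_j$ depending only on $m,n,J$. The middle term is nondegenerate. By Lemma 4, after excluding at most $d2^{d-1}$ values of $\lambda_n$, there are at most $2^d$ choices of $\xi$. The excluded values do not depend on $\sigma,\tau$ or on the earlier coordinates of $u$.

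Once $u$ is known below $z$, it is determined by $(*)$. So (3) has at most
$$2^{6r+15}\cdot2^{15D^4/2}\le G$$
solutions.

Finally, restrictions on $\lambda_n$ come only from levels $m$ satisfying (6). These are multiples of $D^{h-R+1}$ below $n$, so there are at most $\frac52D^R$ of them. The number of excluded values is thus bounded in terms of $D$ and $r$. For large $p$, an admissible $\lambda_n\in\mathbb F_p^\times$ always exists. ∎

## 4. Proof of Theorem 1

Put
$$\delta=D^{-r},\qquad \eta=D^{-r-2},\qquad \gamma=\eta^5=D^{4-R},\qquad \kappa=\frac1{5D}.$$
Take $p$ so large that $q=2p$ satisfies $q^\gamma\ge4$.

Let $n$ be the $k$-th level, and write $h=h(n)$. Encode each $(u,v)\in S_n$ through the interleaved vector $(u_0,v_0,u_1,v_1,\dots)$, and call the resulting set of integers $X_k$. Put $N_k=q^{2n}$ and $M_k=q^{2a(n)}$. Then
$$X_k\subset M_k\mathbb Z\cap[0,N_k],\qquad \mu(X_k,X_l)\le G,\qquad N_k^\eta\le M_k\le N_k^{2\delta/5}.$$
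We need three further properties.

**(i)** $N_{k+1}\le N_k^{1+\gamma}$. The next multiple of $D^{h-R+4}$ after $n$ is a level, and it is at most $(1+\gamma)n$.

**(ii)** $N_k^{1-\gamma}/M_k\le|X_k|^2\le N_k$. We have $|X_k|=p^{e(n)-a(n)}$ and $n-e(n)\le\gamma n/2$. Hence $|X_k|^2M_k\ge4^{-n}q^{2e(n)}\ge N_k^{1-\gamma}$.

**(iii)** Any interval of at most $N_k^{2\kappa}$ integers contains at most two elements of $X_k$. Indeed, if two points of $S_n$ agree at all positions $\ge D^h$, their checks $\Phi_{n,h}$ agree, and so the points are equal. Thus $x\mapsto\lfloor x/q^{2D^h}\rfloor$ is injective on $X_k$, and $q^{2D^h}\ge N_k^{2\kappa}$.

Choose shifts as in Lemma 3, with $m_0=1$.

**The sumset has small gaps.** Let $t,t'$ be two of the shifts of $X_k$. Each integer in $[3N_k,10N_{k+1}]$ equals $t+t'$ with probability $\gg N_k/N_{k+1}^2$.

Let $J\subset[5N_k,10N_{k+1}]$ consist of $M_k$ consecutive integers. The intervals $J-y$, for $y\in X_k+X_k$, are disjoint, and there are at least $|X_k|^2/G$ of them. By (i) and (ii), the set $X_k+X_k+t+t'$ meets $J$ with probability
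$$\gg |X_k|^2M_kN_k/N_{k+1}^2\ge N_k^{-3\gamma}.$$
There are $\lceil N_k^{4\gamma}\rceil$ independent pairs of shifts. So almost surely, for all large $k$, every such $J$ contains a sum of two elements of the translates of $X_k$.

**The translates do not cluster.** For large $s$, a translate of $X_k$ can meet $[s-s^\kappa,s)$ only if $N_k\le s\le22N_k^{1+\gamma}$. It does so with probability $O(s^\kappa N_k^{-1/2})$. The total of these probabilities over all translates is $O(s^{-1/3})$.

So almost surely, for all large $s$, at most three translates meet this interval. By (iii), they have at most six elements in it.

Fix shifts with these two properties and the conclusion of Lemma 3. Let $A'$ be the resulting $B_2[G]$ sequence.

**The third summand.** Let $B$ contain each positive integer $b$ independently with probability $b^{-2/3}$.

Take a large $s\in[10N_k,10N_{k+1})$ and put $H=s^{2\delta}$. There are $\gg H/M_k$ integers $b\in(H/2,H]$ for which $s-b$ is a sum of two elements of the translates of $X_k$. Their total probability is
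$$\gg H^{1/3}/M_k\ge s^{4\delta/15}.$$
Almost surely, then, every large $s$ equals $a_1+a_2+b$ with $a_i\in A'$, $b\in B$ and $b\le s^{2\delta}$. All three summands tend to infinity with $s$.

It remains to bound the new sums of two elements. A $B_2[G]$ sequence has $O(\sqrt y)$ elements in any interval of length $y\geq 1$. Hence
$$\sum_{a\in A',\ s-a>s^\kappa}(s-a)^{-2/3}\ll s^{-\kappa/6}.$$
The probability that $s$ has at least $35D$ representations $a+b$ with $a\in A'$, $b\in B$ and $b>s^\kappa$ is therefore $O(s^{-7/6})$. There are at most six representations with $b\le s^\kappa$. The expected number of representations of $s$ in $B+B$ is $O(s^{-1/3})$, so the probability of at least four is $O(s^{-4/3})$.

Almost surely, there is thus an $s_0$ such that every $s>s_0$ has at most $G+35D+9\le2G\le g$ representations in $A'\cup B$. The set
$$A=(A'\cup B)\cap(s_0,\infty)$$
is a $B_2[g]$ basis of order $2+2\delta$. The basis property gives $A(x)^2x^{2\delta}\gg x$, so $A(x)\gg x^{1/2-\delta}$.

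For the last assertion of the theorem, put $\ell=\log_2g$. Let $D$ be the largest even integer at most $(\ell/\log\ell)^{1/4}$, and let $r=\lfloor(\ell-15-8D^4)/6\rfloor$. Then
$$r\log D=\Big(\frac1{24\log2}+o(1)\Big)\log g\,\log\log g,$$
and $24\log2<17$. ∎

## 5. Finite sets for Theorem 2

Fix $g\ge2$. We reassign the parameters as follows:
$$\varepsilon=\varepsilon_g<\tfrac12,\qquad y=4g+\tfrac{11}6,\qquad \theta=1-\frac1y,\qquad c=\frac{\theta^2}{1+\theta}=\frac12-\frac{3y-2}{2y(2y-1)}.$$
They satisfy
$$c_g<c<\frac12-\frac1{2(g+1)^2},\qquad g(1-\theta)>\frac{\theta^3}{(1+\theta)^2}. \tag{7}$$
The first inequality is equivalent to $(3y-2)(12y+2)<18y(2y-1)$. The second follows from $\frac12-c\ge\frac2{3y}>\frac1{6g+3}$. The third is equivalent to $(2y-1)^2>6(3y-2)$. Note also that $2c<\theta$ and $c=\theta(\theta-c)$.

We have $2c_g+\varepsilon g/(2g+2)=1$. By (7), we can choose $\beta$ slightly below $g/(2g+2)$, and then $0<\eta<1/2048$ so small that $c+\eta<\frac12$ and
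$$c-3\eta>c_g,\qquad 2(c-3\eta)+\beta\varepsilon>1,\qquad \omega:=(g+1)(1-c-3\eta)-1>g\beta. \tag{8}$$
Put $\gamma=\eta^5$.

**Proposition 6.** *There are an integer $q$ and, for all large $n$, sets $X_n\subset q^{\lceil2\eta n\rceil}\mathbb Z\cap[0,q^n)$ with the following properties.*

*(a) $\mu(X_m,X_n)\le g$ for all $m,n$.*

*(b) $q^{(c-3\eta)n}\le|X_n|\le q^{cn}$.*

*(c) Distinct elements of $X_n$ differ by more than $q^{(1-c-\eta)n}$.*

*(d) The number of quadruples in $X_n$ with $|x_1+x_2-x_3-x_4|\le q^{\varepsilon n}$ is $O(|X_n|^4q^{(\varepsilon-1+\gamma)n})$.*

*Proof.* Take a power $P$ of 2 and a prime $p\in(2P,4P)$, so large that $q=2p$ satisfies $q^{\gamma/2}\ge8$.

Every prime $\pi\equiv1\pmod4$ equals $5^{\ell(\pi)}$ for a unique 2-adic integer $\ell(\pi)$. Let $d(\pi)$ be the sequence of base-$P$ digits of $\ell(\pi)$, regarded as elements of $\mathbb F_p$. The first $j$ coordinates of $d(\pi)$ determine $\pi$ modulo $4P^j$. Since $p>2P$, the first $j$ coordinates of $d(\pi)+d(\pi')$ determine $\pi\pi'$ modulo $4P^j$.

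By the prime number theorem modulo 4 and the pigeonhole principle, there is a set $\Pi_n$ of $\gg P^{(c-2\eta)n}/n$ such primes $\pi\le P^{cn}$ whose first $\lceil2\eta n\rceil$ digits agree.

Let $T$ be an infinite lower triangular matrix over $\mathbb F_p$, with ones on the diagonal and independent uniform entries below it. For $\pi\in\Pi_n$ define $v_n(\pi)\in V_{[0,n)}$ as follows. Its first $\lceil\theta n\rceil$ coordinates are those of $Td(\pi)$. Its remaining coordinates are uniform, and independent of each other and of all other choices.

Distinct primes give distinct vectors. We estimate three kinds of coincidence.

**Close pairs.** Put $z=\lceil(1-c-\eta)n\rceil$, so that $z\ge n/2>cn$. Distinct primes in $\Pi_n$ differ somewhere in their first $z$ digits. Their vectors therefore agree on $[z,n)$ with probability $p^{z-n}$. Call such a pair *close*. The expected number of close pairs is $O(|\Pi_n|p^{-\eta n})$.

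**Equal sums.** Consider the sums $v_n(\pi)+v_m(\pi')$ with $m\le n$.

If $m\ge\theta n$, then $c(m+n)\le\theta m$. The first $\lceil\theta m\rceil$ coordinates of the sum then determine the integer $\pi\pi'$. So there are at most $2\le g$ representations.

If $m\le n/2$, the sum determines $v_n(\pi)$ on $[z,n)$. The representation is unique once close pairs have been removed.

Now let $n/2<m<\theta n$, and put $j=\lceil\theta m\rceil\ge cn$. Suppose that $g+1$ distinct pairs $(\pi_i,\pi_i')\in\Pi_n\times\Pi_m$, $0\le i\le g$, have equal sums. Then the $\pi_i$ are distinct, the $\pi_i'$ are distinct, and the first $j$ coordinates of $d(\pi_i)+d(\pi_i')$ do not depend on $i$. Call any tuple satisfying these three deterministic conditions a *candidate*. Its *rank* $\rho$ is the dimension of the span of the vectors $d(\pi_i)-d(\pi_0)$, truncated to their first $j$ coordinates.

Given $(\pi_0,\pi_0')$, each product $\pi_i\pi_i'$ is fixed modulo $4P^j$. The number of possibilities for each further pair is thus
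$$\ll1+P^{c(m+n)-\theta m}=1+P^{(\theta-c)(\theta n-m)}\ll p^{\theta n-m}.$$
Once $\rho$ pairs giving a basis of the span are chosen, each remaining pair has $O(1)$ possibilities. This is because the first $j$ digits of $\pi_i$ have at most $p^g$ possibilities, and they determine both $\pi_i$ and $\pi_i'$. So the number of candidates of rank $\rho$ is
$$O\big(|\Pi_n||\Pi_m|\,p^{\rho(\theta n-m)}\big).$$

Fix a candidate of rank $\rho$. At each position in $[m,\lceil\theta n\rceil)$, equality of its sums imposes at least $\rho$ independent affine conditions on the corresponding row of $T$. All these conditions hold with probability at most $p^{-\rho(\theta n-m)}$. Given $T$, the sums agree on $[j,m)\cup[\lceil\theta n\rceil,n)$ with probability $O(p^{-g(1-\theta)(m+n)})$, by the independent random coordinates.

The expected number of tuples with equal sums is therefore
$$O\big(|\Pi_n|\,p^{cm-g(1-\theta)(m+n)}\big).$$
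Since $m<\theta n$, we have $cm\le\theta^3(1+\theta)^{-2}(m+n)$. By (7), this expectation, summed over $m$, is an exponentially small fraction of $|\Pi_n|$.

**Nearly equal sums.** Put $h=\lceil\varepsilon n\rceil$. Let $E_n$ count the quadruples in $\Pi_n$ for which
$$v_n(\pi_1)+v_n(\pi_2)-v_n(\pi_3)-v_n(\pi_4)$$
vanishes on $[h,n)$. At most $2|\Pi_n|^2$ quadruples have $\pi_1\pi_2=\pi_3\pi_4$.

For any other quadruple, $d(\pi_1)+d(\pi_2)-d(\pi_3)-d(\pi_4)$ has a nonzero coordinate below $\lceil\theta n\rceil$, because $2c<\theta$. If its first nonzero coordinate is at a position $\ge h$, the quadruple is never counted. Otherwise it is counted with probability $p^{h-n}$. Using (8),
$$\mathbb E E_n\le2|\Pi_n|^2+|\Pi_n|^4p^{h-n}\ll|\Pi_n|^4q^{(\varepsilon-1+\gamma/2)n}.$$

**Deletion.** By Markov's inequality and Borel–Cantelli, we can fix the random choices so that, for all large $n$, we have $E_n\le|\Pi_n|^4q^{(\varepsilon-1+\gamma)n}$ and there are only $o(|\Pi_n|)$ close pairs and tuples with equal sums of the kind just counted.

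Delete one vector $v_n(\pi)$ from each such pair or tuple. Encode the remaining vectors, and keep every second integer in increasing order. Finally, subtract the number formed by their common lowest $\lceil2\eta n\rceil$ digits. The resulting set $X_n$ has $|X_n|\ge|\Pi_n|/3$ and satisfies (a), (b) and (c).

For (d), classify pairs $(x_1,x_2)$ by $\lfloor(x_1+x_2)/q^h\rfloor$, before the final subtraction. The sum of the squares of the class sizes is at most $E_n$. The quadruples in (d) come from equal or adjacent classes, so there are at most $3E_n$ of them. ∎

## 6. Proof of Theorem 2

We can no longer afford to add a constant to $g$. We therefore separate the different types of sum by congruences, using a variant of Cilleruelo's modular Sidon bases [3].

**Lemma 7.** *There are $m_0$ and $U,W\subset\mathbb Z/m_0\mathbb Z$ such that $U+U$, $U+W$ and $W+W$ are pairwise disjoint, and $U+U+W=\mathbb Z/m_0\mathbb Z$.*

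*Proof.* For a large prime $\ell$, the group $\mathbb F_\ell^\times\times\mathbb F_\ell$ is cyclic. The set $\{(x,x):x\in\mathbb F_\ell^\times\}$ is Sidon in it (see [12]), because the product and the sum determine an unordered pair. Every partition of this set into $U$ and $W$ therefore has the disjointness property. Choose the partition uniformly at random.

Fix $\tau\in\mathbb F_\ell^\times$ and $\sigma\in\mathbb F_\ell$. For $z\neq0$, the equations $xx'z=\tau$ and $x+x'+z=\sigma$ have a solution with $x\ne x'$ whenever $z^2(\sigma-z)^2-4\tau z$ is a nonzero square.

This quartic has a simple root at 0, so it is not a square. By Weil's bound [7, Theorem 5.41], its quadratic character sum is $O(\sqrt\ell)$. Hence $\ell/2+O(\sqrt\ell)$ values of $z$ qualify, and at most three of them have $z\in\{x,x'\}$.

Each member of a solution triple determines the other two. So there are at least $\ell/7$ disjoint triples of distinct elements. Each has exactly one member in $W$ with probability $3/8$. The probability that some $(\tau,\sigma)$ is missed by $U+U+W$ is at most $\ell^2(5/8)^{\ell/7}<1$. ∎

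Multiply the sets of Proposition 6 by $m_0$, keeping the name $X_n$. Put $N_n=m_0q^n$ and $M_n=q^{\lceil2\eta n\rceil}$. Choose shifts as in Lemma 3, with residues in $U$, and let $A'$ be the union of all the translates.

Independently, let $B$ contain each positive integer $b$ with residue in $W$ with probability $b^{\beta-1}$, all choices being independent.

**Step 1: overloaded mixed sums.** An *$s$-conflict* is a set of $g+1$ elements $b\in B$, each satisfying $s-b\in A'$. We claim that, for large $s$ and all $Y\ge1$, the expected number of $s$-conflicts inside $[1,Y]$ is
$$O(\Lambda^{g+1}),\qquad \Lambda=Y^\beta s^{c-1+3\eta}. \tag{9}$$

Put $Z=s^{1-c-2\eta}$. Only $O(s^{4\gamma})=O(s^\eta)$ translates can meet $[s/2,s]$, and they have $N_n\asymp s$. By (c), each of them has at most one element in any interval of length $Z$.

First consider $b\le\min(Y,Z)$. Each translate supplies at most one such $b\in B$. Given $B$, the translates do so independently, with total probability $O(B(Y)s^{c-1+\eta})$. Since $\mathbb E\,B(Y)^i\ll Y^{\beta i}$ for $i\le g+1$, the expected number of $i$-element sets of these $b$ is $O(\Lambda^i)$.

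Next consider $Z<b\le Y$. For any choice of shifts and any $L\ge Z$,
$$|\{b\in(L,2L]:s-b\in A'\}|\ll Ls^{c-1+3\eta}.$$
For $L\le s/4$ this follows from the spacing just noted. For $L>s/4$ it follows from $A'(s)\ll s^{c+\eta}$.

Condition on the shifts and on $B\cap[1,Z]$. The integers $b\in(Z,Y]$ with $s-b\in A'$ belong to $B$ independently. Summing over dyadic ranges shows that their total probability is $O(\Lambda)$. Combining the two ranges proves (9).

Summing (9), the expected number of conflicts inside $[1,Y]$ with $s\ge S$, for large $S$, is
$$O\big(Y^{(g+1)\beta}S^{-\omega}\big). \tag{10}$$
Let $B^*$ be obtained from $B$ by deleting the largest element of every conflict. Then every integer has at most $g$ representations $a+b$ with $a\in A'$ and $b\in B^*$.

**Step 2: the surviving elements.** Fix a large $n$, and write $N=N_n$, $X=X_n$ and $H=q^{\varepsilon n}$. Let $B_n$ consist of those elements of $B\cap(H/2,H]$ that are not deleted by an $s$-conflict with $s<N$. This set depends only on $B$ and on the shifts of level less than $n$.

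Almost surely, the following statements hold for all large $n$.

1. *$B_n\subset B^*$.* Apply (10) with $Y=H$ and $S=N$. The bound is summable in $n$, since $\varepsilon(g+1)\beta<g\beta<\omega$.

2. *For each $w\in W$, the set $B_{n,w}$ of elements of $B_n$ with residue $w$ has size $\gg H^\beta$.* Before deletion this follows from Chebyshev's inequality. By (10) with $Y=H$ and $S=H/2$, the expected number of deletions from $(H/2,H]$ is $O(H^{\beta-(\omega-g\beta)})$. Now apply Markov's inequality.

3. *The equation $x_1+x_2+b=x_3+x_4+b'$ has at most $|X|^4H^{2\beta}N^{2\gamma-1}$ solutions with $x_i\in X$ and $b,b'\in B\cap(H/2,H]$.* Treat $b=b'$ using (a), and $b\ne b'$ using (d). The expected number of solutions is
$$\ll|X|^2H^\beta+|X|^4HN^{\gamma-1}\cdot H^{2\beta-1}\ll|X|^4H^{2\beta}N^{\gamma-1},$$
where we used $|X|^2H^\beta\gg N$, from (b) and (8). Again apply Markov's inequality.

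By statements 2 and 3 and the Cauchy–Schwarz inequality, almost surely for all large $n$,
$$|X+X+B_{n,w}|\gg N^{1-2\gamma}\qquad\text{for every }w\in W, \tag{11}$$
with a deterministic implied constant.

**Step 3: covering.** Condition on $B$ and on the shifts of level less than $n$, and suppose that (11) holds. Let $s\in[10N_n,10N_{n+1})$. By Lemma 7, write $s\equiv u+u'+w\pmod{m_0}$ with $u,u'\in U$ and $w\in W$.

For each $v\in X+X+B_{n,w}$, the integer $s-v$ lies in $[7N_n,10N_{n+1}]$ and has residue $u+u'$. Two shifts $t,t'$ of level $n$ therefore satisfy $t+t'=s-v$ with probability $\gg1/N$. These events are disjoint for different $v$. By (11),
$$\mathbb P\big(s\in(X+t)+(X+t')+B_n\big)\gg N^{-2\gamma}.$$
There are $\lceil N^{4\gamma}\rceil$ independent pairs of shifts, and $O(N)$ values of $s$. By Borel–Cantelli and statement 1, almost surely every large $s$ equals $a_1+a_2+b$ with $a_i\in A'$, $b\in B^*$ and $b\le H\le s^\varepsilon$. All three summands tend to infinity with $s$.

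**Step 4: conclusion.** The expected number of representations of $s$ in $B+B$ is $O(s^{2\beta-1})$, and $(g+1)(1-2\beta)>1$. So almost surely every large $s$ has at most $g$ such representations. By Lemma 3, almost surely $A'$ is a $B_2[g]$ sequence after finitely many elements are removed.

Fix an outcome with all these properties, and put
$$A=(A'\cup B^*)\cap(s_0,\infty)$$
for a sufficiently large $s_0$. Within $A$, each of the three types of sum $A'+A'$, $A'+B^*$ and $B^*+B^*$ gives at most $g$ representations of any integer. By Lemma 7, different types occupy disjoint residue classes. So $A$ is a $B_2[g]$ sequence.

By Step 3, $A$ is a basis of order $2+\varepsilon_g$. Finally, $A(11N_{n+1})\ge|X_n|$ for large $n$, so (b) and (8) give
$$A(x)\gg x^{c-3\eta}\ge x^{c_g}.\qquad ∎$$

## References

1. J. Cilleruelo, Probabilistic constructions of $B_2[g]$ sequences, *Acta Math. Sin. (Engl. Ser.)* 26 (2010).
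2. J. Cilleruelo, Infinite Sidon sequences, *Adv. Math.* 255 (2014).
3. J. Cilleruelo, On Sidon sets and asymptotic bases, *Proc. London Math. Soc.* 111 (2015).
4. D. Cox, J. Little and D. O'Shea, *Using Algebraic Geometry*, 2nd ed., Springer, 2005.
5. P. Erdős and A. Rényi, Additive properties of random sequences of positive integers, *Acta Arith.* 6 (1960).
6. P. Erdős and P. Turán, On a problem of Sidon in additive number theory, and on some related problems, *J. London Math. Soc.* 16 (1941).
7. R. Lidl and H. Niederreiter, *Finite Fields*, 2nd ed., Cambridge University Press, 1997.
8. W. Niu, An asymptotic Sidon basis of order $3-\eta$, arXiv:2607.11351.
9. C. Pilatte, A solution to the Erdős–Sárközy–Sós problem on asymptotic Sidon bases of order 3, arXiv:2303.09659.
10. J. Pliego, On the Erdős–Turán conjecture and the growth of $B_2[g]$ sequences, arXiv:2405.04154.
11. I. Z. Ruzsa, A just basis, *Monatsh. Math.* 109 (1990).
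12. I. Z. Ruzsa, Solving a linear equation in a set of integers I, *Acta Arith.* 65 (1993).
13. I. Z. Ruzsa, An infinite Sidon sequence, *J. Number Theory* 68 (1998).
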